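\documentclass{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{ytableau}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\polyP}{\mathcal{P}}
\newcommand{\polyQ}{\mathcal{Q}}
\newcommand{\xvec}{\mathbf{x}}
\newcommand{\yvec}{\mathbf{y}}
\newcommand{\zvec}{\mathbf{z}}
\newcommand{\gvec}{\mathbf{g}}
\newcommand{\wvec}{\mathbf{w}}
\newcommand{\onevec}{\mathbf{1}}
\newcommand{\lambdavec}{{\boldsymbol\lambda}}
\newcommand{\muvec}{{\boldsymbol\mu}}

\title[Gelfand--Tsetlin polytopes and four boxes]{Gelfand--Tsetlin polytopes and a four-box obstruction to integrality}
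\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Gelfand--Tsetlin polytope whose lattice points are the standard Young tableaux of a given skew shape. Alexandersson determined the shapes for which this polytope is integral, and showed that it is then compressed. We give a short, self-contained proof of both statements. Every non-integral case comes from one filling of four boxes and a parity argument. Every integral case is a transportation polytope or an order polytope.

We also give a short proof of his theorem on refinements of the weight.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kostka numbers count the lattice points of Gelfand--Tsetlin polytopes, so questions about weight multiplicities become questions in convex geometry; see \cite{GPS26} for a recent example. The polytope $\polyP_{\lambdavec/\muvec,\wvec}$ depends on a skew shape $\lambdavec/\muvec$ and a weight $\wvec$. Its vertices need not be integer points, as King, Tollu and Toumazet \cite{KTT04} and De Loera and McAllister \cite{DM04} discovered. For the weight $\onevec=(1,\dots,1)$, Alexandersson \cite{Ale16} found exactly when they are.

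\smallskip
\noindent\textbf{Main result:}
We give a new proof of the main theorem of \cite{Ale16}. It says that $\polyP_{\lambdavec/\muvec,\onevec}$ is integral if and only if the diagram of $\lambdavec/\muvec$ is
\begin{enumerate}[(a)]
\item a disjoint union of rows, meaning that no column has two boxes,
\item a $2\times2$ square, or
\item contained in the union of one row and one column,
\end{enumerate}
and that in these cases the polytope is compressed. Up to empty rows and columns, the diagrams in (c) are the hooks and reverse hooks, with or without their corner box. The two statements are \cref{cor:classification,cor:compressed}.

\smallskip
\noindent\textbf{Second result:}
In \cref{thm:refinement} we reprove the other theorem of \cite{Ale16}: integrality and the integer decomposition property pass from a weight to all coarser weights. This part is not used for the main result.

\smallskip

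To our knowledge, the only earlier proof of the main theorem is the original one. It rests on the tiling matrices of \cite{DM04}. It exhibits five non-integral vertices and an infinite family of further ones, and shows that non-integrality survives adding boxes and reordering components. A case analysis then lists the diagrams that avoid ten forbidden patterns.

We replace all of this by two short lemmas about a single configuration of four boxes. The starting point is that the five vertices in \cite{Ale16}, read as tableaux with half-boxes, are all the same filling. This filling can be placed directly in any diagram outside the list. We never have to check that it is a vertex, because a parity argument shows that it lies on a face without integer points. No tilings, rank computations or infinite families are needed.

The remaining ingredients are classical, and we include their proofs. The link between case (a) and contingency matrices is noted in \cite{Ale16}. For case (c) we use the order polytopes of Stanley \cite{Sta86}; their relation to Gelfand--Tsetlin polytopes without a weight condition is described in \cite{ABS11}. Compressed polytopes were introduced in \cite{Sta80}, and the criterion in \cref{lem:width} is due to Ohsugi and Hibi \cite{OH01}; see also \cite{Sul06,HPPS21}.

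\section{Preliminaries}

\subsection{Notation}

Let $\lambdavec\supseteq\muvec$ be partitions, padded with zeros to a common length $m$. We draw the diagram $D=\{(i,j):\mu_i<j\le\lambda_i\}$ in the English convention, and write $(i,j)\le(i',j')$ if $i\le i'$ and $j\le j'$. A standard tableau is a linear extension of this order on $D$.

The diagram is \emph{convex}: a position lying between two boxes of $D$ in this order is a box of $D$. As we move to the right, the top and bottom boxes of the non-empty columns move weakly upwards. The sum of the entries of a vector $\xvec$ is written $|\xvec|$.

\subsection{GT-patterns}

Let $\wvec=(w_1,\dots,w_n)$ be a composition of $|D|$. The polytope $\polyP_{\lambdavec/\muvec,\wvec}$ consists of the sequences $\xvec=(\xvec^0,\dots,\xvec^n)$ of vectors in $\mathbb{R}^m$ such that $\xvec^0=\muvec$, $\xvec^n=\lambdavec$ and, for $1\le t\le n$, we have $|\xvec^t|-|\xvec^{t-1}|=w_t$ and
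\begin{align}
x^t_i-x^{t-1}_i&\ge0 &&(1\le i\le m),\label{eq:row}\\
x^{t-1}_i-x^t_{i+1}&\ge0 &&(1\le i<m).\label{eq:col}
\end{align}
We call the $\xvec^t$ \emph{levels}, and keep the word \emph{row} for rows of $D$. The integer points are the \emph{GT-patterns} of the semi-standard tableaux of shape $\lambdavec/\muvec$ and weight $\wvec$: here $x^t_i-\mu_i$ counts the entries in row $i$ that are at most $t$. A polytope is \emph{integral} if all its vertices are integer points.

Note that \eqref{eq:row} gives $\mu_i\le x^t_i\le\lambda_i$. If rows $i$ and $i+1$ share no column, then $\mu_i\ge\lambda_{i+1}$, so \eqref{eq:col} is redundant for this $i$.

From now until \cref{sec:refinement}, we let $n=|D|$ and $\polyP=\polyP_{\lambdavec/\muvec,\onevec}$.

\section{Integrality of Gelfand--Tsetlin polytopes}

\subsection{Non-integral polytopes}

\begin{definition}[Obstruction]
An \emph{obstruction} in $D$ consists of four distinct boxes $u,v,p,q$, with $v$ directly below $u$, such that every other comparable pair among them is one of the following:
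\[
p \text{ directly left of } v,\qquad q \text{ directly right of } u,\qquad p \text{ directly above } q.
\]
\end{definition}

\begin{example}
Here are three obstructions, followed by the tableau that the next proof builds from the first one.
\[
\ytableausetup{centertableaux,boxsize=1.2em}
\begin{ytableau}\none & u & q\\ p & v\end{ytableau}
\qquad
\begin{ytableau}\none & p\\ u & q\\ v\end{ytableau}
\qquad
\begin{ytableau}\none & \none & q\\ \none & u\\ \none & v\\ p\end{ytableau}
\qquad\qquad
\begin{ytableau}\none & \none & 1 & 3 & 3 & 4\\ 1 & 2 & 2 & 4\end{ytableau}
\]
\end{example}

\begin{lemma}\label{lem:parity}
If $D$ contains an obstruction, then $\polyP$ is not integral.
\end{lemma}

\begin{proof}
Comparable boxes of the obstruction are adjacent, so no box lies strictly between two of them. Hence some standard tableau gives them four consecutive numbers $a<b<c<d$: first number the other boxes that are smaller than one of the four, then the four, then the rest.

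Cut each box into a left and a right half. Outside the obstruction, both halves keep the number of their box. Inside it, put
\[
p=\begin{ytableau}a&b\end{ytableau}\,,\qquad
u=\begin{ytableau}a&c\end{ytableau}\,,\qquad
v=\begin{ytableau}b&d\end{ytableau}\,,\qquad
q=\begin{ytableau}c&d\end{ytableau}\,.
\]
The four possible adjacencies within the obstruction all respect the tableau conditions. We therefore have a semi-standard tableau of shape $2\lambdavec/2\muvec$ in which every number occurs twice. Half of its GT-pattern is a point $\gvec\in\polyP$. If $u=(i,j)$, then the entries of $u$ and $v$ show that
\begin{equation}\label{eq:tight}
g^b_i=g^a_i=g^b_{i+1}=j-\tfrac12 .
\end{equation}

Let $F$ be the face of $\polyP$ defined by those inequalities \eqref{eq:row} and \eqref{eq:col} that are equalities at $\gvec$, and let $\xvec\in F$. Then $x^t_k=x^{t-1}_k$ whenever the number $t$ is absent from row $k$. A number $t\notin\{a,b,c,d\}$ occurs in only one row, so the weight condition forces $\xvec^t-\xvec^{t-1}=\gvec^t-\gvec^{t-1}$. Thus $\xvec^{a-1}=\gvec^{a-1}$ and $\xvec^d=\gvec^d$.

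A row $k\ne i,i+1$ contains at most one of the boxes $p$ and $q$, so it misses both $a$ and $b$, or both $c$ and $d$. Either way $x^b_k=g^b_k$. Since $|\xvec^b|=|\gvec^b|$, it follows that
\[
x^b_i+x^b_{i+1}=2j-1.
\]
But the first two equalities in \eqref{eq:tight} are among those defining $F$, so $x^b_i=x^b_{i+1}$. Hence $x^b_i=j-\frac12$ on all of $F$, and in particular at its vertices.
\end{proof}

\begin{lemma}\label{lem:shapes}
If $D$ is not of type \textup{(a)}, \textup{(b)} or \textup{(c)}, then it contains an obstruction.
\end{lemma}

\begin{proof}
Since (a) fails, some column $C$ has at least two boxes. Since (c) fails, $D\setminus C$ meets at least two rows.

\emph{Case 1: There are boxes on both sides of $C$.}
Let $u$ and $v$ be the two lowest boxes of $C$, with $u$ above $v$. Let $p$ be the bottom box of the nearest non-empty column on the left, and $q$ the top box of the nearest one on the right. Then $p$ is directly left of $v$ or strictly south-west of it, and $q$ is directly right of $u$ or strictly north-east of it. These four boxes form an obstruction.

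\emph{Case 2: All of $D\setminus C$ is on one side of $C$.}
A half-turn preserves the three types, and it takes obstructions to obstructions, exchanging $u$ with $v$ and $p$ with $q$. So we may assume that $D\setminus C$ is on the right. Choose $u$ and $v$ as before, and let $p$ and $q$ be the leftmost boxes of the highest and second highest rows of $D\setminus C$. Then $p$ is directly above $q$ or strictly north-east of it. If $q$ is higher than $v$, then $q$ is directly right of $u$ or strictly north-east of it, and we have an obstruction.

Otherwise $q$ is directly right of $v$. By convexity, the box directly right of $u$ is in $D$, so it is $p$. Moreover $C=\{u,v\}$, since a box above $u$ would force one above $p$. Thus $D$ has just two rows. As it is not the square, it has a third column, and Case~1 applies to the column $\{p,q\}$.
\end{proof}

\subsection{Integral polytopes}

Call a polytope \emph{narrow} if it is cut out of an affine subspace by finitely many inequalities $f\ge0$, where each $f$ is an affine function with integer coefficients and $f\le1$ on the polytope.

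\begin{proposition}\label{prop:integral}
If $D$ is of type \textup{(a)}, \textup{(b)} or \textup{(c)}, then $\polyP$ is integral and narrow.
\end{proposition}

\begin{proof}
Suppose that $D$ has a smallest box. Every non-empty row $i$ not containing it has $\mu_i=\mu_{i-1}$, and then $\mu_i\le x^1_i\le x^0_{i-1}=\mu_i$. So $\xvec^1$ is constant on $\polyP$, equal to $\muvec$ with this box added. Deleting the box therefore just drops the constant level $\xvec^0$. The same holds for a largest box and $\xvec^n$, using $\lambda_i\ge x^{n-1}_i\ge x^n_{i+1}=\lambda_i$.

Deleting the smallest and largest boxes of the square leaves a diagram of type (a). In type (c), suppose that the row and the column cross in a box of $D$. By convexity, this box cannot have neighbours both above and to the right, or both below and to the left. So it is the smallest or largest box, and we delete it. (If $D$ is a single row or column, let the crossing be its first box.) Two cases remain.

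\emph{Case 1: $D$ is a disjoint union of rows.}
All of \eqref{eq:col} is redundant. The differences $x^t_i-x^{t-1}_i$ identify $\polyP$ with the set of non-negative $m\times n$ matrices with row sums $\lambda_i-\mu_i$ and column sums $1$. No row or column of such a matrix has exactly one non-integer entry. So if there are non-integer entries, some of them form a cycle of alternately horizontal and vertical steps. Adding $\varepsilon$ and $-\varepsilon$ alternately along the cycle, for small $\varepsilon$ of either sign, shows that the matrix is not a vertex. Hence $\polyP$ is integral.

\emph{Case 2: $D$ consists of boxes $(h,j),\dots,(l,j)$ and of a row $r\notin[h,l]$, possibly empty, with no box in column $j$.}
Now \eqref{eq:col} is redundant unless $h\le i<l$. Let $\polyQ$ be the polytope in the coordinates $x^t_i$ with $h\le i\le l$, given by $x^0_i=j-1$, $x^n_i=j$, and those inequalities \eqref{eq:row} and \eqref{eq:col} that involve only these coordinates. This is a translate of an order polytope. It is integral, because all coordinates sharing a non-integer value can be moved together slightly in either direction.

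Extend a point of $\polyQ$ by putting $x^t_i=\mu_i$ in the empty rows $i\ne r$ and solving $|\xvec^t|=|\muvec|+t$ for $x^t_r$. The result lies in $\polyP$ provided that \eqref{eq:row} holds for row $r$. It does, since by \eqref{eq:col} the following sum telescopes:
\[
1-(x^t_r-x^{t-1}_r)=\sum_{i=h}^{l}\bigl(x^t_i-x^{t-1}_i\bigr)\le x^t_h-x^{t-1}_l\le 1 .
\]
Every point of $\polyP$ arises in this way. So $\polyP$ is the image of $\polyQ$ under an integer affine map, and is integral.

In both cases, the left sides of \eqref{eq:row} for a fixed $t$ add up to $1$, so each is at most $1$. The inequalities \eqref{eq:col} kept in Case~2 compare two numbers in $[j-1,j]$. Hence $\polyP$ is narrow.
\end{proof}

\cref{lem:parity,lem:shapes} and \cref{prop:integral} together give the classification.

\begin{corollary}\label{cor:classification}
The following are equivalent:
\begin{itemize}
\item $\polyP_{\lambdavec/\muvec,\onevec}$ is integral;
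\item $D$ contains no obstruction;
\item $D$ is of type \textup{(a)}, \textup{(b)} or \textup{(c)}.
\end{itemize}
\end{corollary}

\section{Pulling triangulations and compressed polytopes}

The \emph{lattice} of an integral polytope is the group of integer vectors parallel to its affine hull. An integral simplex is \emph{unimodular} if the edge vectors at a vertex form a basis of its lattice.

Given a total order on the vertices of a polytope, its \emph{pulling triangulation} is defined recursively. A point is its own triangulation. In positive dimension, we join the last vertex to the pulling triangulations of all facets that do not contain it. An integral polytope is \emph{compressed} if, for every order, all the resulting simplices are unimodular.

\begin{lemma}[see \cite{OH01,Sul06}]\label{lem:width}
A narrow integral polytope $\polyQ$ is compressed.
\end{lemma}

\begin{proof}
Faces of $\polyQ$ are narrow and integral, so we use induction on the dimension. A maximal simplex of a pulling triangulation joins a vertex $\zvec$ to a unimodular simplex spanning a facet $F$, where $\zvec\notin F$. One of the defining functions $f$ vanishes on $F$ but not at $\zvec$, and so $f(\zvec)=1$. Let $\yvec$ be a vertex of the simplex in $F$. For any integer point $\xvec$ in the affine hull of $\polyQ$, the point $\xvec-f(\xvec)(\zvec-\yvec)$ is an integer point in the affine hull of $F$. Hence $\zvec-\yvec$ extends a basis of the lattice of $F$ to a basis of the lattice of $\polyQ$.
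\end{proof}

\begin{corollary}\label{cor:compressed}
Every integral $\polyP_{\lambdavec/\muvec,\onevec}$ is compressed.
\end{corollary}

\begin{proof}
By \cref{cor:classification} and \cref{prop:integral} it is narrow, so \cref{lem:width} applies.
\end{proof}

This completes the proof of the main theorem.

\begin{remark}
The function $f$ above cannot always be taken from \eqref{eq:row}. For $\lambdavec=(3,1,1)$ and $\muvec=\emptyset$, name each standard tableau by the two entries below its corner. The equation $x^2_2=x^3_3$ defines a facet with vertices $23$, $34$, $35$ and $45$. Each entry of the tableau $24$ lies in the same row as it does in one of these four. So no difference \eqref{eq:row} vanishes on the facet and is positive at $24$. The unimodularity argument in \cite[Section~4]{Ale16} considers only these differences, and appears to need \eqref{eq:col} as well in this example.
\end{remark}

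\section{Refinement of the weight}\label{sec:refinement}

An integral polytope $\polyQ$ has the \emph{integer decomposition property} (IDP) if, for all $k\ge1$, each integer point of $k\polyQ$ is a sum of $k$ integer points of $\polyQ$. The lifting in the next proof is the left-to-right relabelling of boxes used for the IDP in \cite{Ale16}. We observe that it lands in a face, so that it also proves the statement about integrality.

\begin{theorem}\label{thm:refinement}
Let the composition $\wvec'$ refine $\wvec$. If $\polyP'=\polyP_{\lambdavec/\muvec,\wvec'}$ is integral, then so is $\polyP=\polyP_{\lambdavec/\muvec,\wvec}$. The same holds for the IDP.
\end{theorem}

\begin{proof}
We may assume that $\wvec'$ splits a single part $w_t$ into $(\alpha,\beta)$. Points of $\polyP'$ then have one extra level $\yvec$ between $\xvec^{t-1}$ and $\xvec^t$. Let $\pi$ be the map that forgets it. For $1\le r\le m$, let $F_r$ be the face of $\polyP'$ on which $y_i=x^{t-1}_i$ for $i<r$ and $y_i=x^t_i$ for $i>r$. On $F_r$ we have $x^{t-1}_i=y_i\ge x^t_{i+1}$ for $i<r$, and $x^{t-1}_i\ge y_{i+1}=x^t_{i+1}$ for $i\ge r$. Hence $\pi(F_r)\subseteq\polyP$.

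Conversely, let $\xvec\in k\polyP$. Starting from $\xvec^{t-1}$, raise the coordinates $m,m-1,\dots$ in turn towards their values in $\xvec^t$, and stop when the total increase is $k\alpha$. The resulting $\yvec$ lies coordinatewise between the two levels, so inserting it preserves \eqref{eq:row} and \eqref{eq:col}. This lifts $\xvec$ to some $kF_r$, and the lift is an integer point if $\xvec$ is one.

Thus $\polyP=\bigcup_r\pi(F_r)$. If $\polyP'$ is integral, so are its faces, and $\polyP$ is the convex hull of integer points. If $\polyP'$ has the IDP, write the lift of an integer point of $k\polyP$ as a sum of $k$ integer points of $\polyP'$. Their average lies in the face $F_r$, so all of them do. Applying $\pi$ gives the required decomposition.
\end{proof}

A polytope with a unimodular triangulation has the IDP, and $\onevec$ refines every composition. So for diagrams of type (a), (b) or (c), the polytope $\polyP_{\lambdavec/\muvec,\wvec}$ is integral and has the IDP for all $\wvec$.

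\section{Open questions}

The conjecture in \cite{Ale16} that every integral $\polyP_{\lambdavec/\muvec,\wvec}$ has the IDP is not addressed here. Our proof suggests a different question about general weights. Although vertices can have arbitrarily large denominators \cite{DM04}, for $\wvec=\onevec$ non-integrality is always detected by a half-integral point.

\begin{question}
Does every non-integral $\polyP_{\lambdavec/\muvec,\wvec}$ have a face that contains a half-integral point but no integer point?
\end{question}

\end{document}
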